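\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lop}{\operatorname{Lop}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{On elliptic operator pencils\\ with arbitrary boundary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pencils $A_{2m}+\lambda A_{2m-1}+\dots+\lambda^{2m-2\mu}A_{2\mu}$ on a compact manifold, with $m$ arbitrary differential boundary operators depending polynomially on $\lambda$. We give necessary and sufficient conditions for a two-sided a priori estimate in $L_p$, $1<p<\infty$, which is uniform as $\lambda\to\infty$. Nothing is assumed about the orders or the structure of the boundary operators, and the Sobolev indices are real, the critical values included. If the conditions fail, no other natural choice of boundary norms gives a two-sided estimate. One of the conditions is global, so in this generality no criterion in terms of symbols alone exists.
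\end{abstract}

\section{Introduction}

This paper is concerned with estimates, uniform as $\lambda\to+\infty$, for the pencil
\begin{equation}\label{A}
A=A(x,D,\lambda)=\sum_{i=2\mu}^{2m}\lambda^{2m-i}A_i(x,D),\qquad m>\mu>0,
\end{equation}
on a smooth compact manifold $M$ of dimension $n\ge2$ with boundary. Each $A_i$ is a scalar differential operator of order at most $i$ with smooth complex coefficients. We fix a collar of $\partial M$ with coordinates $(x',t)$, $t\ge0$, and write $D=-i\partial$ and $\gamma_ku=D_t^ku|_{t=0}$. Any $m$ differential boundary operators which are polynomials in $\lambda$ can be written as
\begin{equation}\label{B}
B_j=\sum_{(k,l)\in S_j}\lambda^lB_{jkl}(x',D')\gamma_k,\qquad
\operatorname{ord}B_{jkl}\le d_{jkl}\qquad(j=1,\dots,m),
\end{equation}
with finite non-empty sets $S_j\subset\mathbb N_0^2$ and $d_{jkl}\in\mathbb N_0$. We call $S_j,d_{jkl}$ the \emph{order data}. They are \emph{exact} if every $B_{jkl}$ is non-zero and has order exactly $d_{jkl}$. To simplify the notation we take $\partial M$ connected. Otherwise the order data are chosen, and the conditions below are imposed, on each component.

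Let $\bar k$ be the largest $k$ occurring in the sets $S_j$. Throughout the paper $p,r,s$ are real numbers with
\begin{equation}\label{range}
1<p<\infty,\qquad r>\bar k+1/p,\qquad s>0,
\end{equation}
and $\sigma:=s-1/p$, $p':=p/(p-1)$. We ask whether there are $C$ and $\lambda_0$ such that
\begin{equation}\label{est}
\|u\|_{(r,s)}\le C\Big(\|Au\|_{(r-2m,s-2\mu)}+\sum_{j=1}^m\|B_ju\|_{[j]}+\lambda^{r-s}\|u\|_{L_p(M)}\Big)
\end{equation}
for all $u\in H^r_p(M)$ and $\lambda\ge\lambda_0$. Here $\|\cdot\|_{(r,s)}$ is the $L_p$-Sobolev norm with weight $(1+|\xi|)^s(\lambda+|\xi|)^{r-s}$, and $\|\cdot\|_{[j]}$ is the trace norm determined by the order data (Section 4). The restrictions \eqref{range} say only that the traces exist and that the last term is of lower order. The inequality opposite to \eqref{est} always holds.

Denk, Mennicken and Volevich \cite{dmv} answered this question for $p=2$ and operators $B_j$ independent of $\lambda$, of orders $m_1\le\dots\le m_m$. They assume that $A$ degenerates regularly, that $m_\mu<m_{\mu+1}$, and that $r,s$ are integers with $m_\mu<s\le m_{\mu+1}$. For the necessity they also assume $r\ge m$ and $\mu\le s\le r-m+\mu$. We remove all of these assumptions:

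\medskip\noindent\emph{For any operators \eqref{A}, \eqref{B} and any indices \eqref{range}, the estimate \eqref{est} holds if and only if conditions {\rm a)--d)} of Definition \ref{def} hold} (Theorems \ref{suff} and \ref{nec}).

\medskip
For exact order data the same conditions decide whether a two-sided estimate holds in any natural boundary norms at all (Theorem \ref{norms}). In the setting of \cite{dmv} the exact range of $s$ turns out to be $m_\mu+1/p<s<m_{\mu+1}+1/p$. The case $m_\mu=m_{\mu+1}$ is covered by other order data (Theorem \ref{indep}, Remark \ref{gap}). Two phenomena have no counterpart in \cite{dmv}. The estimate may depend on the spectrum of an operator on $\partial M$, and at a critical value of $s$ it may hold for $p\le2$ and fail for $p>2$ (Example \ref{ex}).

With $\lambda=1/\eps$ our problem is a singular perturbation of the kind studied by Vishik and Lyusternik \cite{vl}; see the Appendix. The $L_2$-theory for boundary operators that depend on the parameter in the same way as $A$ is due to Frank \cite{frank} and Volevich \cite{vol}. For Dirichlet conditions see \cite{dmv2} and, in $L_p$, Sweers \cite{sweers}. Denk and Volevich \cite{dv1,dv2} treat mixed-order systems and more general Newton polygons of the interior symbol, which we do not consider. Neuttiens and Sauer \cite{ns} recently developed an $L_p$-theory for time-periodic mixed-order problems in the half-space, with trace spaces of mixed Besov and Bessel potential type. They also treat data spaces which are not products, whereas we measure each $B_ju$ separately.

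The splitting of solutions into two groups in Section 3 is taken from \cite{frank,dmv}. Our global condition is similar in spirit to the invertibility of the limit symbol in Seiler's calculus \cite{seiler}. We use Mikhlin's theorem and standard facts on $H^a_p$ and $B^a_{pp}$, for which see \cite{triebel}. The constants implied by $\lesssim$ and $\approx$ do not depend on $\lambda\ge1$, on the covariables or on the functions involved.

\section{The Shapiro--Lopatinskii condition}

We use a finite atlas whose boundary charts are products in $(x',t)$. The covariable is $\xi=(\xi',\tau)$, and $h=|\xi'|$, $\omega=\xi'/h$. Let $A^{(0)}=\sum\lambda^{2m-i}A_i^{(0)}$, where $A_i^{(0)}$ is the principal symbol of order $i$. As in \cite{dmv}, $A$ is called \emph{$N$-elliptic} if
\begin{equation}\label{Nell}
|A^{(0)}(x,\xi,\lambda)|\gtrsim|\xi|^{2\mu}(\lambda+|\xi|)^{2m-2\mu}\qquad(x\in M,\ \xi\in\R^n,\ \lambda\ge0).
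\end{equation}
Then, for $x'\in\partial M$ and $\xi'\neq0$, the number of zeros of $A^{(0)}(x',\xi',\cdot,\lambda)$ in the upper half-plane $\C_+$ does not depend on $\lambda\ge0$. The \emph{root condition} requires that it equal $m$; this is automatic for $n>2$. For a polynomial in $\tau$, the subscript $+$ denotes the monic factor containing the zeros in $\C_+$. Put $Q(x',\tau)=\tau^{-2\mu}A^{(0)}(x',0,\tau,1)$.

The next lemma is a form of the description of the roots in \cite{dmv2}. Its first assertion says that regular degeneration need not be assumed.

\begin{lemma}\label{roots}
Let $A$ be $N$-elliptic. Then $Q$ has no real zeros and $\deg Q_+=m-\mu$. If the root condition holds, there is $\delta_0\in(0,1)$ such that
\[
A^{(0)}_+(x',\xi',\tau,\lambda)=h^\mu a_1(\tau/h)\,\lambda^{m-\mu}a_2(\tau/\lambda)\qquad(0<h\le\delta_0\lambda).
\]
Here $a_1,a_2$ are monic of degrees $\mu$ and $m-\mu$, with zeros in a fixed compact subset of $\C_+$. They depend smoothly on $(x',\omega,h/\lambda)$ up to $h/\lambda=0$, where $a_1=(A^{(0)}_{2\mu})_+(x',\omega,\cdot)$ and $a_2=Q_+(x',\cdot)$.
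\end{lemma}

\begin{proof}
For $\eta\in S^{n-1}$ the polynomial $\tau^{-2\mu}A^{(0)}(x',\tau\eta,1)$ has degree $2m-2\mu$ and no real zeros, by \eqref{Nell}. Since the sphere is connected, its number of zeros in $\C_+$ is independent of $\eta$. Replacing $\eta$ by $-\eta$ shows that this number is $m-\mu$.

With $\eps=h/\lambda$, the substitutions $\tau=hz$ and $\tau=\lambda z$ turn $A^{(0)}$ into multiples of $\sum\eps^{i-2\mu}A_i^{(0)}(x',\omega,z)$ and $A^{(0)}(x',\eps\omega,z,1)$. At $\eps=0$ these equal $A^{(0)}_{2\mu}$, which is elliptic, and $z^{2\mu}Q$. By Rouch\'e's theorem, for small $\eps$ there are $2\mu$ zeros $\tau$ with $\tau/h$ close to the zeros of $A^{(0)}_{2\mu}$, and $2m-2\mu$ zeros with $\tau/\lambda$ close to those of $Q$. By the root condition, $\mu$ zeros of the first group lie in $\C_+$. The power sums of the zeros of $a_1$ and $a_2$ are Cauchy integrals over fixed contours, hence smooth.
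\end{proof}

Let $B_j^{(0)}=\sum\lambda^lB^{(0)}_{jkl}(x',\xi')\tau^k$, where $B^{(0)}_{jkl}$ is the principal symbol of order $d_{jkl}$. Let $\Lop(x',\xi',\lambda)$ be the determinant of the coefficients of the remainders of $B_1^{(0)},\dots,B_m^{(0)}$ modulo $A^{(0)}_+$. We compare it with the following weights, in which sums and maxima run over $(k,l)\in S_j$:
\[
\theta_k(h)=\begin{cases}h^{k-\sigma},&k<\sigma,\\ (\log(2+\lambda/h))^{1/p'},&k=\sigma,\\ (h+\lambda)^{k-\sigma},&k>\sigma,\end{cases}
\qquad \Theta_j(h)=\sum\lambda^lh^{d_{jkl}}\theta_k(h),
\]
\[
\Theta_j'(h)=\sum\lambda^lh^{d_{jkl}+k-\sigma},\qquad
\Theta_j''(h)=\sum\lambda^lh^{d_{jkl}}(h+\lambda)^{k-\sigma}.
\]
Clearly $\Theta_j'+\Theta_j''\lesssim\Theta_j$. For $h=\lambda^\kappa$, $0\le\kappa\le1$, we have $\Theta_j'\approx\lambda^{\vartheta_j'(\kappa)}$ and $\Theta_j''\approx\lambda^{\vartheta_j''(\kappa)}$ with the piecewise linear functions
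\[
\vartheta_j'(\kappa)=\max\big(l+\kappa(d_{jkl}+k-\sigma)\big),\qquad
\vartheta_j''(\kappa)=\max\big(l+\kappa d_{jkl}+k-\sigma\big).
\]
Finally let $\beta_j=\max(k+l)$ and $J=\{j:\vartheta_j''(0)\ge\vartheta_j'(0)\}$. Note that $\vartheta_j''(0)=\beta_j-\sigma$.

\begin{definition}\label{def}
The problem $(A,B_1,\dots,B_m)$, with its order data, is \emph{$N$-elliptic for $(s,p)$} if the following conditions hold.

\smallskip\noindent a) $A$ is $N$-elliptic and satisfies the root condition.

\smallskip\noindent b) There is $R\ge1$ such that for all $x'\in\partial M$ and $h,\lambda\ge R$
\begin{equation}\label{lop}
|\Lop(x',\xi',\lambda)|\gtrsim h^{\mu\sigma-\binom\mu2}(h+\lambda)^{(m-\mu)\sigma-\binom m2+\binom\mu2}\prod_{j=1}^m\Theta_j(h).
\end{equation}

\noindent c) For all but finitely many $\kappa\in(0,1)$ the following is true. If $p>2$, at least $m-\mu$ indices $j$ satisfy $\vartheta_j''(\kappa)>\vartheta_j'(\kappa)$. If $p<2$, at least $\mu$ indices satisfy $\vartheta_j'(\kappa)>\vartheta_j''(\kappa)$.

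\smallskip\noindent d) The boundary layer problem
\begin{equation}\label{layer}
Q_+(x',D_t)w=0,\qquad \sum_{k+l=\beta_j}B_{jkl}(x',D')\gamma_kw=0\quad(j\in J)
\end{equation}
has no non-zero solution $w\in C^\infty(\partial M\times[0,\infty))$.
\end{definition}

\begin{remark}
The conditions do not involve $r$. Condition c) is void for $p=2$, and it follows from b) unless $\sigma$ is an integer (Remark \ref{auto}). Condition d) contains the full operators $B_{jkl}$, not only their symbols.
\end{remark}

\section{The basic ODE estimate}

In this section we assume a). For a monic polynomial $a$ with zeros in $\C_+$, the functions
\[
V_q[a](t)=\frac1{2\pi i}\oint\frac{z^{q-1}e^{itz}}{a(z)}\,dz\qquad(1\le q\le\deg a)
\]
form a basis of the solutions of $a(D_t)V=0$. Put
\[
\Phi(\rho)=\rho^\sigma(\lambda+\rho)^{r-s},\qquad W_j(h)=(h+\lambda)^{r-s}/\Theta_j(h).
\]
We use two bases $v_q(t)=V_q(\rho_qt)/\Phi(\rho_q)$, $q=1,\dots,m$, of the decaying solutions of $A^{(0)}(x',\xi',D_t,\lambda)v=0$.
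\begin{itemize}
\item The \emph{two-scale basis}, for $h\le\delta_0\lambda$. For $q\le\mu$ take $\rho_q=h$ and $V_q=V_q[a_1]$. For $q>\mu$ take $\rho_q=\lambda$ and $V_q=V_{q-\mu}[a_2]$.
\item The \emph{one-scale basis}, for $h\ge\delta\lambda$ with any fixed $\delta>0$. For all $q$ take $\rho_q=h$ and $V_q=V_q[A_+^{(0)}(x',\omega,\cdot,\lambda/h)]$.
\end{itemize}
The indices $q>\mu$ of the two-scale basis are called \emph{fast}, and all others \emph{slow}. In either basis define the matrix $L$ by
\[
L_{jq}=W_j(h)\,B_j^{(0)}(x',\xi',D_t,\lambda)v_q(0).
\]
We write $f\prec F$ if $|\partial_{\xi'}^\alpha f|\le C_\alpha h^{-|\alpha|}F$ for all $\alpha$.

\begin{lemma}\label{matrix}
We have $L_{jq}\prec\Theta_j'/\Theta_j$ for slow $q$ and $L_{jq}\prec\Theta_j''/\Theta_j$ for fast $q$. In particular $L\prec1$. Moreover, $|\det L|$ is comparable to the left side of \eqref{lop} divided by its right side.
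\end{lemma}

\begin{proof}
The bounds follow from $D_t^kV_q(0)\prec1$, $W_j\prec W_j$ and $1/\Phi(h)\prec1/\Phi(h)$.

If $a$ has simple zeros $z_i$, then $V_q[a]=\sum_iz_i^{q-1}e^{itz_i}/a'(z_i)$. Up to sign, the determinant of these coefficients is the reciprocal of the Vandermonde determinant of the $z_i$. If $A^{(0)}_+$ has simple zeros $\tau_q$, then $\Lop$ equals $\det(B_j^{(0)}(\tau_q))$ divided by their Vandermonde determinant. In the two-scale basis this gives
\[
|\det L|=|\Lop|\;h^{\binom\mu2}\lambda^{\binom{m-\mu}2}\prod_{q\le\mu<q'}|\tau_{q'}-\tau_q|\;\frac{\prod_jW_j}{\Phi(h)^\mu\Phi(\lambda)^{m-\mu}} .
\]
In the one-scale basis it gives $|\det L|=|\Lop|\,h^{\binom m2}\Phi(h)^{-m}\prod_jW_j$. Both identities extend to multiple zeros by continuity. We may take $\delta_0$ so small that $|\tau_{q'}-\tau_q|\approx\lambda$ in the product, and the claim follows.
\end{proof}

\begin{theorem}\label{ode}
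Assume {\rm a)} and {\rm b)}. Then $L^{-1}\prec1$ for $h,\lambda\ge R$, and the following holds with some $\eta>0$.

\smallskip\noindent{\rm(i)} If $(k,l)\in S_j$ and $k=\sigma$, then
\begin{gather}
l+\kappa d_{jkl}<\max(\vartheta_j'(\kappa),\vartheta_j''(\kappa))\qquad(0\le\kappa<1),\label{crit1}\\
\lambda^lh^{d_{jkl}}\theta_k/\Theta_j\lesssim(h/\lambda)^\eta\qquad(1\le h\le\lambda).\label{crit2}
\end{gather}
Moreover, $\Theta_j\approx\Theta_j'+\Theta_j''$ for all $j$ and $1\le h\le\lambda$.

\smallskip\noindent{\rm(ii)} Assume also {\rm c)}. There is a finite set $\mathcal K\subset[0,1]$ containing $1$ such that, with
$E(h)=\sum_{\kappa\in\mathcal K}\min(h/\lambda^{\kappa},\lambda^{\kappa}/h)^\eta$,
we have in the two-scale basis, for $h\ge R$,
\[
(L^{-1})_{qj}\prec E\,\Theta_j/\Theta_j'\quad(p>2,\ q\text{ fast}),\qquad
(L^{-1})_{qj}\prec E\,\Theta_j/\Theta_j''\quad(p<2,\ q\text{ slow}).
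\]
\end{theorem}

The point of (ii) is that $\sum_\nu E(2^\nu)\lesssim1$.

\begin{proof}
By b) and Lemma \ref{matrix}, $|\det L|\gtrsim1$. Cramer's rule gives $L^{-1}\prec1$.

(i) Each row of $L$ has length $\gtrsim1$, so $\Theta_j\lesssim\Theta_j'+\Theta_j''$ for $h,\lambda\ge R$. This extends to $h,\lambda\ge1$, because the weights change by bounded factors when $h$ and $\lambda$ do. Take $h=\lambda^\kappa$ and let $\lambda\to\infty$. The logarithm in $\theta_k$ then forces \eqref{crit1}. The difference of the two sides of \eqref{crit1} is piecewise linear, hence at least $2\eta(1-\kappa)$ for some $\eta>0$. This gives \eqref{crit2}.

(ii) Let $p>2$ and let $q$ be fast. Every term of the cofactor of $L_{jq}$ contains $\mu$ entries from the slow columns, taken from distinct rows other than the $j$th. Hence
\[
(L^{-1})_{qj}\prec\frac{\Theta_j}{\Theta_j'}\sum_{|I|=\mu+1}\ \prod_{i\in I}\frac{\Theta_i'}{\Theta_i}.
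\]
For $h=\lambda^\kappa$ the product is $\lesssim\lambda^{-\varphi_I(\kappa)}$, where $\varphi_I=\sum_{i\in I}\max(\vartheta_i''-\vartheta_i',0)$. By c), the piecewise linear function $\varphi_I\ge0$ has finitely many zeros. Let $\mathcal K$ consist of all these zeros and $1$. Then $\varphi_I(\kappa)\ge\eta\operatorname{dist}(\kappa,\mathcal K)$ for small $\eta$, so $\lambda^{-\varphi_I(\kappa)}\le E(h)$. For $p<2$ interchange the slow and the fast columns.
\end{proof}

\begin{remark}\label{auto}
Assume b), and let $h=\lambda^\kappa$, $0<\kappa<1$, $\lambda\to\infty$. In a row with $\vartheta_j'>\vartheta_j''$ the fast entries tend to zero, so there are at most $\mu$ such rows. Likewise at most $m-\mu$ rows have $\vartheta_j''>\vartheta_j'$. If $\sigma\notin\mathbb Z$, then $\vartheta_j'$ and $\vartheta_j''$ have no common slope and agree at only finitely many points. Hence c) holds.
\end{remark}

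\section{A priori estimates}

For $a,b\in\R$ let $\Xi_{a,b}(\xi)=\jp\xi^b(\lambda^2+|\xi|^2)^{(a-b)/2}$, where $\jp\xi=(1+|\xi|^2)^{1/2}$, and let $\|u\|_{(a,b)}=\|\Xi_{a,b}(D)u\|_{L_p(\R^n)}$. On $\R^n_+$ we take the quotient norm, and on $M$ we use a partition of unity. We abbreviate $\|u\|=\|u\|_{(r,s)}$ and write $\|\cdot\|_p$ for $L_p$-norms. Note that $\Phi(\rho)\approx\rho^{-1/p}\Xi_{r,s}(\rho)$ for $\rho\ge1$.

By Mikhlin's theorem, $\|\cdot\|_{(a,b)}$ is equivalent to the norm of the intersection (if $a\ge b$) or of the sum (if $a<b$) of $H_p^a$ and $H_p^b$, the norm of $H^b_p$ being multiplied by $\lambda^{a-b}$. So smooth multipliers and changes of coordinates are uniformly bounded. The same is true of Rychkov's extension operator $\mathcal E$ from $\R^n_+$ to $\R^n$, which is bounded in every $H^a_p$ and commutes with tangential translations \cite{rychkov}. We also have
\begin{gather}
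\|\phi u\|_{(a,b)}\le C\sup|\phi|\,\|u\|_{(a,b)}+C_\phi\|u\|_{(a-1,b-1)}\qquad(\phi\in C_0^\infty(\R^n)),\label{mult}\\
\|u\|_{(r-1,s-1)}\le\eps\|u\|+C_\eps\lambda^{r-s}\|u\|_p,\qquad
\lambda^{r-s}\|u\|_{H_p^{\min(r,s)}}\lesssim\|u\|.\label{interp}
\end{gather}
Inequality \eqref{mult} holds because the symbol of $[\Xi_{a,b}(D),\phi]\,\Xi_{a-1,b-1}(D)^{-1}$ is bounded in $S^0_{1,0}$, and \eqref{interp} follows from Mikhlin's theorem. Every term of $A$ is uniformly bounded from $(r,s)$ to $(r-2m,s-2\mu)$. The terms not belonging to $A^{(0)}$ are uniformly bounded from $(r-1,s-1)$ to the same space.

Fix finitely many vector fields $X_1,X_2,\dots$ spanning $T\partial M$ and define
\begin{equation}\label{bnorm}
\|g\|_{[j]}=\inf\Big\{\sum\|u_{kl\alpha}\|:\ g=\sum_{(k,l)\in S_j}\ \sum_{|\alpha|\le d_{jkl}}\lambda^lX^\alpha\gamma_ku_{kl\alpha}\Big\}.
\end{equation}
On $\R^{n-1}$ we use $X^\alpha=D'^\alpha$. Every differential operator of order at most $d$ on $\partial M$ has the form $\sum_{|\alpha|\le d}X^\alpha\circ\phi_\alpha$ with smooth $\phi_\alpha$. Therefore the choice of the fields is immaterial, the norm can be localized to charts, and $\|B_ju\|_{[j]}\lesssim\|u\|$. Thus the right side of \eqref{est} is always $\lesssim\|u\|$.

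Below, $N$ is a sufficiently large fixed integer. The function $\psi\in C_0^\infty(\R^{n-1})$ equals $1$ for $|\xi'|\le1$ and $0$ for $|\xi'|\ge2$. The \emph{spectrum} of a function is the support of its Fourier transform in $x'$. The next lemma will also be used with $p'$ in place of $p$.

\begin{lemma}\label{synth}
{\rm(i)} Let $\rho_0\ge1$ and $\rho_{\nu+1}\ge2\rho_\nu$. Let $e_\nu=D^NG_\nu$ with $G_\nu$ bounded in $\mathcal S(\R)$, and let $g_\nu$ have spectrum in $|\xi'|\le4\rho_\nu$. Then
\[
\Big\|\sum_\nu g_\nu(x')e_\nu(\rho_\nu t)\Big\|_{(a,b)}^p\lesssim\sum_\nu\rho_\nu^{-1}\Xi_{a,b}(\rho_\nu)^p\|g_\nu\|_p^p .
\]
{\rm(ii)} Let $F$ range over a bounded subset of $\mathcal S(\R^n)$, and let $|\xi'|\le\rho$ and $1/\rho\le\eps\le1$. Then
\[
\big\|\eps^{-(n-1)/p}e^{ix'\xi'}(D_t^NF)(x'/\eps,\rho t)\big\|_{(a,b)}\lesssim\rho^{-1/p}\Xi_{a,b}(\rho).
\]
On $\R^n_+$ the same is true without $D_t^N$.
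\end{lemma}

\begin{proof}
Write $\Xi=\Xi_{a,b}$. Because of the factor $\eta_n^N$, the functions
\[
\Xi(\rho_\nu)^{-1}\Xi(\rho_\nu\eta)\,\psi(\eta'/4)\,\eta_n^N\hat G_\nu(\eta_n)
\]
and their derivatives of order at most $n+2$ are bounded in $L_1(\R^n)$. Their inverse Fourier transforms are therefore $\lesssim\jp{x'}^{-n}\jp t^{-2}$. So $\Xi(D)$ applied to the $\nu$th term has $L_p(\R^{n-1})$-norm $\lesssim\Xi(\rho_\nu)\|g_\nu\|_p\jp{\rho_\nu t}^{-2}$. Now (i) follows from the discrete Hardy inequality
\begin{equation}\label{hardy}
\Big\|\sum c_\nu\jp{\rho_\nu t}^{-2}\Big\|_{L_p(\R)}^p\lesssim\sum|c_\nu|^p/\rho_\nu .
\end{equation}
For (ii) apply the same $L_1$-bound to $\Xi(\rho)^{-1}\Xi(\xi'+\eta'/\eps,\rho\eta_n)\eta_n^N\hat F(\eta)$. On $\R^n_+$, integrate $F$ from $t=+\infty$, $N$ times, and extend the result to $\R^n$.
\end{proof}

Let $\Delta_\nu$, $\nu\ge0$, be the Littlewood--Paley projections in $x'$, and let $\|g\|_Z=(\sum\|\Delta_\nu g\|_p^p)^{1/p}$ be the norm of $B^0_{pp}$. Recall that
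\begin{equation}\label{emb}
\|g\|_p\lesssim\|g\|_Z\quad(p\le2),\qquad\|g\|_Z\lesssim\|g\|_p\quad(p\ge2).
\end{equation}
Put $P=\psi(4D'/(\delta_0\lambda))$, $\Xi^{(k)}(h)=(h+\lambda)^{r-s}/\theta_k(h)$ and $z_{k\nu}=2^{\nu k}/\Phi(2^\nu)$. Summing geometric series, we get for $k\le\bar k$
\begin{equation}\label{zsum}
\Big(\sum_{i\ge\nu}z_{ki}^{p'}\Big)^{1/p'}\approx1/\Xi^{(k)}(2^\nu).
\end{equation}

\begin{lemma}\label{trace}
{\rm(i)} Let $u=\sum u_\nu$ be the Littlewood--Paley decomposition in $\R^n$. For all $k\ge0$ and $t\in\R$,
\begin{equation}\label{blocks}
\sum_\nu z_{k\nu}^{-p}\|D_t^ku_\nu(\cdot,t)\|_p^p\lesssim\|u\|^p.
\end{equation}
{\rm(ii)} Let $k\le\bar k$ and $G=\Xi^{(k)}(\jp{D'})\gamma_ku$. Then
\[
\Xi^{(k)}(1)\|\gamma_ku\|_p+\sup_\nu\|\Delta_\nu G\|_p+\|(1-P)G\|_Z\lesssim\|u\|.
\]
Moreover, $\|PG\|_Z\lesssim\|u\|$ if $k<\sigma$, and $\|PG\|_p\lesssim\|u\|$ if $k>\sigma$.

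\smallskip\noindent{\rm(iii)} $\|g\|_{[j]}\lesssim\sum_\nu W_j(2^\nu)\|\Delta_\nu g\|_p$.
\end{lemma}

\begin{proof}
(i) We may take $t=0$. The function $D_t^ku_\nu$ is the convolution of $f=\Xi_{r,s}(D)u$ with a kernel which is $\lesssim2^{\nu(k+n)}\Xi_{r,s}(2^\nu)^{-1}\jp{2^\nu x}^{-n-2}$. Hence
\[
z_{k\nu}^{-1}\|\gamma_ku_\nu\|_p\lesssim2^{\nu/p'}\int\jp{2^\nu t}^{-2}\|f(\cdot,t)\|_p\,dt .
\]
Now apply the dual of \eqref{hardy}, taken with exponent $p'$.

(ii) Only the $u_i$ with $i\ge\nu-2$ contribute to $\Delta_\nu\gamma_ku$. The first two bounds follow from \eqref{blocks}, \eqref{zsum} and H\"older's inequality. For $i\ge\nu$ we have $z_{ki}\lesssim2^{-\eta(i-\nu)}z_{k\nu}$ with some $\eta>0$, provided that $2^\nu\gtrsim\lambda$ or $k<\sigma$. So Young's inequality gives the two bounds in $Z$. For $k>\sigma$ the operator $P\,\Xi^{(k)}(\jp{D'})/\Xi^{(k)}(1)$ is uniformly bounded in $L_p$, which gives the last bound.

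(iii) It suffices to treat one block $g$, with spectrum where $\jp{\xi'}\approx2^\nu$. Let $(k,l)$ give the largest term of $\Theta_j(2^\nu)$, and let $d=d_{jkl}$. Write $g=\sum_{|\alpha|\le d}D'^\alpha g_\alpha$, where $g_\alpha$ has no larger spectrum and $\|g_\alpha\|_p\lesssim2^{-\nu d}\|g\|_p$. Choose $e\in D^N\mathcal S(\R)$ with $D^ke(0)=1$, and numbers $y_i$, $i\ge\nu$, proportional to $z_{ki}^{p'}$ with sum $1$. Then $u_\alpha=g_\alpha\sum y_i2^{-ik}e(2^it)$ satisfies $\gamma_ku_\alpha=g_\alpha$. Lemma \ref{synth}(i) and \eqref{zsum} give $\|u_\alpha\|\lesssim\Xi^{(k)}(2^\nu)\|g_\alpha\|_p$. Finally, $\lambda^{-l}2^{-\nu d}\Xi^{(k)}(2^\nu)\approx W_j(2^\nu)$.
\end{proof}

\begin{proposition}\label{model}
Assume {\rm a)--c)}. Let $A^0,B_j^0$ be the operators in $\R^n_+$ with the symbols $A^{(0)},B_j^{(0)}$ frozen at $x^0\in\partial M$. If $\lambda\ge R$ and $u\in H^r_p(\R^n_+)$ has spectrum in $|\xi'|\ge8R$, then
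\[
\|u\|\lesssim\|A^0u\|_{(r-2m,s-2\mu)}+\sum_j\|B_j^0u\|_{[j]} .
\]
\end{proposition}

\begin{proof}
By approximation it suffices to treat Schwartz functions with spectrum in $|\xi'|\ge4R$. Multipliers below are tacitly cut off outside a neighbourhood of the relevant range of $h$. By \eqref{Nell} and Mikhlin's theorem, $u_1=(A^0)^{-1}\mathcal EA^0u$ satisfies $\|u_1\|\lesssim\|A^0u\|_{(r-2m,s-2\mu)}$. It remains to estimate $v=u-u_1$ in terms of $g_j=B_j^0v$.

All derivatives of $v$ lie in $L_2(\R^n_+)$, and $A^0v=0$. So the partial Fourier transform of $v$ is a linear combination of the $v_q$, with coefficient vector $L^{-1}(W_j\hat g_j)_j$. We expand $Pv$ in the two-scale basis and $(1-P)v$ in the one-scale basis. In each case we call the coefficients $\hat c_q$.

For slow $q$ and $h\approx2^\nu$, a change of the variable of integration gives
\[
v_q(t)=\Phi(2^\nu)^{-1}\int_\Gamma b_{q\nu}(\xi',z)\,e^{i2^\nu tz}\,dz,\qquad b_{q\nu}\prec1,
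\]
with a fixed contour $\Gamma\subset\C_+$. For fast $q$ the same formula holds on all of $h\le\delta_0\lambda$, with $\lambda$ in place of $2^\nu$. On $t>0$ we have $e^{itz}=z^{-N}D^N(\zeta(t)e^{itz})$, where $\zeta$ is smooth, $\zeta=1$ for $t\ge0$ and $\zeta=0$ for $t\le-1$. By Lemma \ref{synth}(i) and Mikhlin's theorem, the norm of each of the two parts of $v$ is therefore
\begin{equation}\label{coef}
\lesssim\sum_{q\text{ slow}}\|c_q\|_Z+\sum_{q\text{ fast}}\|c_q\|_p .
\end{equation}

Represent $g_j$ as in \eqref{bnorm}. Consider one term $\lambda^lD'^\alpha\gamma_k\tilde u$, and put $G=\Xi^{(k)}(\jp{D'})\gamma_k\tilde u$. Its contribution to $c_q$ is $T(D')PG$ or $T(D')(1-P)G$, where
\[
T=(L^{-1})_{qj}\,T_1,\qquad T_1=\frac{W_j\lambda^l\xi'^\alpha}{\Xi^{(k)}(\jp{\xi'})}\prec\frac{\lambda^lh^{d_{jkl}}\theta_k}{\Theta_j}.
\]
We must bound this contribution by $C\|\tilde u\|$ in the norm appearing in \eqref{coef}. Since $T\prec1$, Lemma \ref{trace}(ii) and \eqref{emb} do so except in the following three cases, all of which concern $PG$:
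\[
k=\sigma;\qquad k<\sigma,\ q\text{ fast},\ p>2;\qquad k>\sigma,\ q\text{ slow},\ p<2.
\]
In the second case $T_1\prec\Theta_j'/\Theta_j$, and in the third $T_1\prec\Theta_j''/\Theta_j$. So Theorem \ref{ode} gives $T\prec E$ in all three cases. Hence
\[
\sum_\nu\|\Delta_\nu T(D')PG\|_p\lesssim\sum_\nu E(2^\nu)\|\Delta_\nu G\|_p\lesssim\|\tilde u\|,
\]
and the left side dominates both norms.
\end{proof}

\begin{theorem}\label{suff}
If $(A,B_1,\dots,B_m)$ is $N$-elliptic for $(s,p)$, then \eqref{est} holds with some $C$ and $\lambda_0$.
\end{theorem}

\begin{proof}
Suppose not. Then there are a sequence $\lambda\to\infty$ and functions $u=u^{(\lambda)}$ with $\|u\|=1$ for which all terms on the right of \eqref{est} tend to zero. By \eqref{interp}, $\|u\|_{(r-1,s-1)}\to0$. We pass to subsequences freely. The last term in \eqref{est} does not control boundary layers of bounded tangential frequency, and these have to be excluded first. We claim that
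\begin{equation}\label{weak}
\Xi^{(k)}(1)\gamma_ku\to0\quad\text{weakly in }L_p(\partial M)\qquad(k\le\bar k,\ k\ne\sigma).
\end{equation}
For $k<\sigma$ this holds because $\lambda^{r-s}u$ is bounded in $H_p^{\min(r,s)}$ and tends to zero in $L_p$. Let $k_0\ge0$ be the least integer greater than $\sigma$. Steps 1 and 2 prove \eqref{weak} for $k_0\le k\le\bar k$, if there are such $k$.

\smallskip\emph{Step 1. The limit layer.} Cut $u$ off to the collar and put $U(x',t)=\lambda^{r-1/p}u(x',t/\lambda)$. In a chart, let $U_\nu$ correspond to the $\nu$th Littlewood--Paley piece of an extension of $u$, and let $y=2^\nu/\lambda$. By \eqref{blocks} and the definition of the norm,
\[
\sup_t\|D_t^kU_\nu(\cdot,t)\|_p\lesssim y^{k-\sigma}(1+y)^{s-r},\qquad
\|D_t^kU_\nu\|_{L_p(\R^n)}\lesssim y^{k-s}(1+y)^{s-r}.
\]
Thus, as $L_p(\partial M)$-valued functions of $t\ge0$, the $D_t^kU$ are uniformly bounded and equicontinuous for $k_0\le k\le\bar k$, and they are $O(\lambda^{k_0-k})$ for $k<k_0$. Splitting the sum over $\nu$ at $y=\eps$, we also obtain
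\[
\Big\|\frac1T\int_0^TD_t^{k_0}U\,dt\Big\|_p\le C\eps^{k_0-\sigma}+C_\eps T^{-1/p}.
\]
Hence there is a bounded function $V$ such that $D_t^kU(\cdot,t)\to D_t^{k-k_0}V(\cdot,t)$ weakly for all $t\ge0$ and $k_0\le k\le\bar k$. The mean of $V$ over $[0,T]$ tends to zero as $T\to\infty$.

Let $F=\lambda^{r-2m-1/p}(Au)(x',t/\lambda)$. For $\Psi\in C_0^\infty(\R^n_+)$, pair $Au$ with $(D_t^N\Psi)(x',\lambda t)$ and apply Lemma \ref{synth}(ii) with exponent $p'$. This shows that $D_t^NF\to0$ in $\mathcal D'$. On the other hand, $D_t^NF$ is the sum of
\[
A^{(0)}\big((x',t/\lambda),0,D_t,1\big)D_t^NU
\]
and of terms $\lambda^{-c}a(x',t/\lambda)D'^\alpha D_t^kU$ with smooth $a$, $c\ge1$ and $c+k\ge N>k_0$. The latter tend to zero in $\mathcal D'$. Therefore $D_t^{N+2\mu-k_0}Q(x',D_t)V=0$.

Since $Q$ has no real zeros, $V$ is the sum of a polynomial in $t$, an exponentially growing part and a solution of $Q_+V=0$. Boundedness and the vanishing mean leave only the last part. So $V=D_t^{k_0}w$, where
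\[
w=\sum_{q>\mu}\phi_q(x')V_{q-\mu}[Q_+(x',\cdot)](t),\qquad\phi_q\in L_p(\partial M).
\]

\emph{Step 2. The layer vanishes.} Let $j\in J$. By Theorem \ref{ode}(i), $W_j(1)\approx\lambda^{r-1/p-\beta_j}$. We have $W_j(1)\lambda^l\le\Xi^{(k)}(1)$ for $(k,l)\in S_j$. So $\|B_ju\|_{[j]}\to0$ and Lemma \ref{trace}(ii) imply that $\lambda^{r-1/p-\beta_j}B_ju\to0$ in $\mathcal D'$.

In this expression the terms with $k<\sigma$ tend to zero by the part of \eqref{weak} already proved, and those with $k=\sigma$ by \eqref{crit2}. The others equal $\lambda^{k+l-\beta_j}B_{jkl}\gamma_kU$. If $k+l=\beta_j$, then $k\ge\sigma$ because $j\in J$, and $k\neq\sigma$ by \eqref{crit1}. Thus $w$ solves \eqref{layer}.

To apply d) we need $w$ to be smooth. The boundary conditions in \eqref{layer} form a differential system for the $\phi_q$. Its $j$th row has order at most $d_j=\max_{k+l=\beta_j}d_{jkl}$. Let $(\Pi_{jq})$ be the corresponding principal symbol. Fix $h\ge R$ and let $\lambda\to\infty$. For fast $q$ we have $L_{jq}\to0$ if $j\notin J$, and
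\[
L_{jq}=\frac{W_j(h)\lambda^{\beta_j}h^{d_j}}{\Phi(\lambda)}\Big(\Pi_{jq}(x',\omega)+O(1/h)+o(1)\Big)\qquad(j\in J).
\]
The factor in front is $\lesssim\Theta_j''/\Theta_j\lesssim1$. Since $L^{-1}$ is bounded, letting $h\to\infty$ shows that $\Pi(x',\omega)$ is injective. By elliptic regularity the $\phi_q$ are smooth. Now d) gives $w=0$, which proves \eqref{weak}.

\smallskip\emph{Step 3. Negligible boundary terms.} Let $\phi$ be smooth, supported in a boundary chart and independent of $t$ near $t=0$. For fixed $R_1$ the operator $\psi(D'/R_1)\circ\phi(\cdot,0)$ is compact in $L_p$. So \eqref{weak}, and \eqref{crit2} if $k=\sigma$, give
\begin{equation}\label{low}
W_j(1)\lambda^l\|\psi(D'/R_1)\gamma_k(\phi u)\|_p\to0\qquad((k,l)\in S_j).
\end{equation}
By Lemma \ref{trace}(iii), $\|g\|_{[j]}\lesssim W_j(1)\|g\|_p$ for $g$ with spectrum in a fixed ball. Moreover, $(1-\psi(D'/R_1))\phi u=\sum_{i<n}D_if_i$ with $\|f_i\|\lesssim1/R_1$. Letting first $\lambda$ and then $R_1$ tend to infinity, we obtain
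\begin{equation}\label{negl}
\|\lambda^lD'^\alpha\gamma_k(\phi u)\|_{[j]}\to0\qquad(|\alpha|<d_{jkl}).
\end{equation}

\emph{Step 4. Localization.} Let $\phi$ be as in Step 3, supported within distance $\eps$ of $x^0\in\partial M$, and let $v=\phi u$. The difference $B_j^0v-\phi B_ju$ consists of terms of the type \eqref{negl} and of terms $\lambda^lD'^\alpha\gamma_k(bv)$ with $|\alpha|=d_{jkl}$ and $b(x^0)=0$. Hence, by \eqref{mult},
\[
\|A^0v\|_{(r-2m,s-2\mu)}+\sum_j\|B_j^0v\|_{[j]}\le C\eps\|v\|+o(1)
\]
with $C$ independent of $\eps$.

Put $v'=\psi(D'/(8R))v$. Proposition \ref{model} applies to $v-v'$, and also to $e^{ix'\xi^0}v'$ for a fixed $\xi^0$ with $|\xi^0|=24R$. For the latter function the boundary terms tend to zero by \eqref{low}, and the commutator of $A^0$ with the exponential contributes $O(\|v\|_{(r-1,s-1)})$. Thus $\|v\|\le C\eps\|v\|+o(1)$, and $\|\phi u\|\to0$ if $\eps$ is small.

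Near an interior point the same conclusion follows from \eqref{mult} and the estimate $\|v\|\lesssim\|A^0v\|_{(r-2m,s-2\mu)}+\|v\|_{(r-1,s-1)}$ in $\R^n$, which is given by Mikhlin's theorem. A partition of unity now yields $\|u\|\to0$, a contradiction.
\end{proof}

\section{Proof of the necessity}

\begin{theorem}\label{nec}
If \eqref{est} holds with some $C$ and $\lambda_0$, then $(A,B_1,\dots,B_m)$ is $N$-elliptic for $(s,p)$.
\end{theorem}

Let $\|\cdot\|_*$ be the norm $\|\cdot\|_{(-r,-s)}$ on $\R^n$ with exponent $p'$. Lower bounds for $\|u\|$ will come from the inequality $|\int uu^*|\le\|u\|\,\|u^*\|_*$, valid for $u^*$ supported in $t>0$.

\medskip\emph{Necessity of \eqref{Nell}.} Let $\xi\ne0$ and $\lambda>0$, and let $\phi$ be supported in a chart, away from $\partial M$. Apply \eqref{est} with parameter $\rho\lambda$ to $\phi e^{i\rho x\xi}$. Bound the left side from below by pairing with functions $\phi^*e^{-i\rho x\xi}$, divide by $\rho^r$ and let $\rho\to\infty$. We obtain
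\[
|\xi|^{2\mu}(\lambda+|\xi|)^{2m-2\mu}\|\phi\|_p\lesssim\|A^{(0)}(\cdot,\xi,\lambda)\phi\|_p
\]
with a constant independent of $\phi$. This implies \eqref{Nell}.

\medskip
For the boundary conditions we use wave packets. Consider a sequence $(x^0,\xi',\lambda)$ with $h,\lambda\to\infty$, along which $x^0\in\partial M$, $\omega$ and $h/\lambda\in[0,\infty]$ converge. Translate the chart so that $x^0=0$. Use the two-scale basis if $h/\lambda\to0$, and the one-scale basis otherwise. The functions $V_q$ converge to limits $V_q^\infty$. Within each group, slow or fast, the $D^NV_q^\infty$ are linearly independent. So there are $e_q\in D^NC_0^\infty(0,\infty)$ with $\int V_q^\infty e_{q'}\,dt=\delta_{qq'}$ for $q,q'$ in the same group.

Choose $\phi\in C_0^\infty(\R^{n-1})$ and $\phi^*\in\mathcal S(\R^{n-1})$, the latter with spectrum in the unit ball, such that $\int\phi\phi^*=1$. Let $\eps\to0$ with $\eps\ge h^{-1/2}$, and put
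\[
\phi_\eps=\eps^{-(n-1)/p}\phi(x'/\eps),\qquad\phi^*_\eps=\eps^{-(n-1)/p'}\phi^*(x'/\eps).
\]
Let $\chi(t)$ be a cut-off to the collar. For unit vectors $y=(y_q)$ define
\begin{equation}\label{packet}
u=\chi\phi_\eps e^{ix'\xi'}\sum_qy_qv_q(t),\qquad
u^*=\phi_\eps^*e^{-ix'\xi'}\sum_q\bar y_q\Phi(\rho_q)\rho_qe_q(\rho_qt).
\end{equation}

\begin{lemma}\label{pack}
Along the sequence we have:

\noindent{\rm(i)} $\|Au\|_{(r-2m,s-2\mu)}+\lambda^{r-s}\|u\|_p\to0$;

\noindent{\rm(ii)} the functions $g_j=W_j(h)^{-1}\phi_\eps e^{ix'\xi'}$ satisfy $\|g_j\|_{[j]}\lesssim1$ and $\|B_ju-(Ly)_jg_j\|_{[j]}\to0$;

\noindent{\rm(iii)} $\|u^*\|_*\lesssim1$ and $\int uu^*\to1$.
\end{lemma}

\begin{proof}
(i) With $\rho=\rho_q\ge h$, the operator $A$ maps the $q$th term of $u$ to
\[
\rho^{2\mu}(\lambda+\rho)^{2m-2\mu}\Phi(\rho)^{-1}\eps^{-(n-1)/p}e^{ix'\xi'}F(x'/\eps,\rho t).
\]
Since $v_q$ solves the frozen equation, the Schwartz seminorms of $F$ on $\R^n_+$ are $O(\eps+1/(\eps\rho))$. Now apply Lemma \ref{synth}(ii). Also, $\lambda^{r-s}\|u\|_p\lesssim h^{-\min(r,s)}$.

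(ii) Unless $h/8\le2^\nu\le8h$, the norm $\|\Delta_\nu(\phi_\eps e^{ix'\xi'})\|_p$ decreases faster than any power of $\max(h,2^\nu)$. So Lemma \ref{trace}(iii) bounds $\|g_j\|_{[j]}$ by a Schwartz seminorm of $\phi$. The difference $B_ju-(Ly)_jg_j$ has the form of $g_j$, with $\phi$ replaced by a function which is $O(\eps+1/(\eps h))$ in $\mathcal S$.

(iii) The bound follows from Lemma \ref{synth}(ii). In the integral, the pairs $q,q'$ from the same group contribute $1+o(1)$. A slow $v_q$ paired with a fast $e_{q'}$ gives $O((h/\lambda)^{N-|\sigma|})$ after integration by parts. A fast $v_q$ paired with a slow $e_{q'}$ gives a term which is exponentially small in $\lambda/h$.
\end{proof}

\emph{Necessity of the root condition and of {\rm b)}.} By Lemma \ref{pack}, \eqref{est} excludes sequences with $Ly\to0$. If the root condition fails at $\xi'$, then at $\xi'$ or at $-\xi'$ there are more than $m$ zeros in $\C_+$. Take $h=\lambda$. The one-scale basis and Lemma \ref{pack} remain available, but $L$ now has more columns than rows. So we can arrange $Ly=0$, which is impossible. If b) fails, Lemma \ref{matrix} gives a sequence with $h,\lambda\to\infty$ and $\det L\to0$, and hence unit vectors with $Ly\to0$.

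\medskip\emph{Necessity of {\rm c)}.} Suppose that c) fails. Then it fails on an interval of $\kappa$ on which all $\vartheta_j',\vartheta_j''$ are linear and each $\vartheta_j'-\vartheta_j''$ is positive, negative or identically zero. Fix $\kappa_1<\dots<\kappa_K$ in this interval, and fix $x^0$ and $\omega$. Put $h_\nu=\lambda^{\kappa_\nu}$, $\xi'_\nu=h_\nu\omega$ and $\eps=h_1^{-1/2}$, and let $\lambda\to\infty$. The following estimates hold for large $\lambda$, with constants independent of $K$.

If $p\le2$ and $|z_\nu|\lesssim1$, then
\begin{equation}\label{orth}
\Big\|\phi_\eps\sum_\nu z_\nu e^{ix'\xi_\nu'}\Big\|_p\lesssim K^{1/2}.
\end{equation}
To see this, pass to the $L_2$-norm for the measure $|\phi_\eps|^pdx'$ by H\"older's inequality, and use the Riemann--Lebesgue lemma. The same bound holds for $\phi_\eps^*$ in $L_{p'}$ if $p'\le2$.

Let $p>2$. Fewer than $m-\mu$ rows have $\vartheta_j''>\vartheta_j'$. For each $\nu$ choose a unit vector $y$, with only fast components, which is annihilated by these rows of $L(\xi'_\nu)$. Let $u$ and $u^*$ be the sums over $\nu$ of the packets \eqref{packet}. Products of packets with different $\nu$ have integrals $O(\lambda^{-\infty})$, so $\int uu^*\to K$. Lemma \ref{synth}(i), with the single scale $\lambda$, and \eqref{orth} give $\|u^*\|_*\lesssim K^{1/2}$. Hence $\|u\|\gtrsim K^{1/2}$.

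By Lemma \ref{pack}, all terms on the right of \eqref{est} tend to zero, except possibly $\|B_ju\|_{[j]}$ for the rows with $\vartheta_j'\ge\vartheta_j''$. For such a row let $(k,l)$ realize $\vartheta_j'$ on our interval, and let $d=d_{jkl}$. Then $k\le\sigma$, and $k\ne\sigma$ by \eqref{crit1}. By Theorem \ref{ode}(i), $\Theta_j(h_\nu)\approx\lambda^lh_\nu^d\theta_k(h_\nu)$. So Lemma \ref{pack}(ii) shows that, up to $o(1)$ in the norm $[j]$,
\begin{equation}\label{lift}
B_ju=\lambda^l(\omega\cdot D')^d\gamma_k\tilde u,\qquad
\tilde u=\phi_\eps\sum_\nu z_\nu e^{ix'\xi'_\nu}\frac{e(\rho_\nu t)}{\Phi(\rho_\nu)}.
\end{equation}
Here $\rho_\nu=h_\nu$, $|z_\nu|\lesssim1$, and $e\in D^N\mathcal S(\R)$ satisfies $D^ke(0)=1$. By Lemma \ref{synth}(ii), replacing $\phi_\eps$ by $\psi(D'/h_1)\phi_\eps$ changes $\tilde u$ by $o(1)$. Then Lemma \ref{synth}(i) gives $\|\tilde u\|\lesssim K^{1/p}$. Thus \eqref{est} implies $K^{1/2}\lesssim K^{1/p}$, which is false for large $K$.

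Let $p<2$. Now choose vectors with only slow components, annihilated by the fewer than $\mu$ rows with $\vartheta_j'>\vartheta_j''$. Lemma \ref{synth}(i) gives $\|u^*\|_*\lesssim K^{1/p'}$, so $\|u\|\gtrsim K^{1/p}$. In each remaining row, a pair $(k,l)$ realizing $\vartheta_j''$ has $k>\sigma$, and \eqref{lift} holds with all $\rho_\nu=\lambda$. By Lemma \ref{synth} and \eqref{orth}, $\|\tilde u\|\lesssim K^{1/2}$. So $K^{1/p}\lesssim K^{1/2}$, again a contradiction.

\medskip\emph{Necessity of {\rm d)}.} Let $w\ne0$ be a smooth solution of \eqref{layer}, and put $u=\lambda^{1/p-r}\chi(t)w(x',\lambda t)$. Choose $\Psi\in C_0^\infty(\R^n_+)$ in a chart with $\int wD_t^N\Psi\ne0$. Pairing $u$ with $(D_t^N\Psi)(x',\lambda t)$ gives $\|u\|\gtrsim1$, by Lemma \ref{synth}(ii).

Since $Qw=0$, locally $Au=\lambda^{2m+1/p-r}F(x',\lambda t)$ with $F=O(1/\lambda)$ in the Schwartz seminorms. So $\|Au\|_{(r-2m,s-2\mu)}\to0$. Also $\lambda^{r-s}\|u\|_p\lesssim\lambda^{-s}$. Finally, Lemma \ref{trace}(iii) gives
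\[
\|B_ju\|_{[j]}\lesssim\lambda^{\beta_j-\sigma}/\Theta_j(1)\lesssim1 .
\]
For $j\notin J$ the middle term tends to zero. For $j\in J$ the leading terms of $B_ju$ cancel by \eqref{layer}, and we gain a factor $1/\lambda$. This contradicts \eqref{est} and completes the proof of Theorem \ref{nec}. \qed

\section{Other norms and special boundary operators}

Consider normed spaces of distributions on $\partial M$, with norms $|\cdot|_\lambda$ depending on $\lambda$. We call such a family \emph{natural} if $|\cdot|_{2\lambda}\approx|\cdot|_\lambda$, and if multiplication by each smooth function and composition with each diffeomorphism of $\partial M$ are bounded uniformly in $\lambda$. The norms \eqref{bnorm} are natural.

\begin{theorem}\label{norms}
Let the order data be exact. There exist natural norms $|\cdot|_{j,\lambda}$ such that
\[
\|u\|\approx\|Au\|_{(r-2m,s-2\mu)}+\sum_j|B_ju|_{j,\lambda}+\lambda^{r-s}\|u\|_p
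\]
for all $u\in H_p^r(M)$ and all large $\lambda$ if and only if the problem is $N$-elliptic for $(s,p)$.
\end{theorem}

\begin{proof}
By Theorems \ref{suff} and \ref{nec}, it suffices to show that $|B_ju|_{j,\lambda}\lesssim\|u\|$ implies $|g|_{j,\lambda}\lesssim\|g\|_{[j]}$.

Fix $k$ and choose $e\in D^N\mathcal S(\R)$ with $D^ie(0)=\delta_{ik}$ for $i\le\bar k$. In a chart put
\begin{equation}\label{isolate}
\tilde u=\sum_\nu2^{-\nu k}(\gamma_ku_\nu)(x')\,e(2^\nu t).
\end{equation}
Then $\gamma_i\tilde u=\delta_{ik}\gamma_ku$, and $\|\tilde u\|\lesssim\|u\|$ by Lemma \ref{synth}(i) and \eqref{blocks}. So $\sum_l\lambda^lB_{jkl}\gamma_k$ is uniformly bounded from $\|\cdot\|$ to $|\cdot|_{j,\lambda}$. Replace $\lambda$ by $2\lambda,4\lambda,\dots$ and solve a Vandermonde system. This shows that each $\lambda^lB_{jkl}\gamma_k$ is uniformly bounded.

Fix $(k,l)\in S_j$. Let $\mathcal M$ be the space of differential operators $T$ on $\partial M$ for which $\lambda^lT\gamma_k$ is uniformly bounded. It is stable under left and right multiplication by smooth functions and under conjugation by diffeomorphisms.

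Suppose that $\mathcal M$ contains an operator of exact order $d$. Consider the principal symbols of order $d$ of the elements of $\mathcal M$, evaluated at a given point. Since diffeomorphisms act transitively, they form a non-zero space of homogeneous polynomials of degree $d$. This space is invariant under $GL^+(n-1,\R)$, so by irreducibility it contains all such polynomials. By a partition of unity, every principal symbol of order $d$ occurs in $\mathcal M$. If $d\ge1$, a commutator with a suitable function gives an element of exact order $d-1$. By induction, $\mathcal M$ contains all operators of order at most $d$. Taking $d=d_{jkl}$ and using \eqref{bnorm}, we obtain the claim.
\end{proof}

Now let $B_j$ be independent of $\lambda$, of order at most $m_j$, and of order at most $k_j\le m_j$ in $D_t$. Take $S_j=\{(k,0):k\le k_j\}$ and $d_{jk0}=m_j-k$. Number the operators so that $k_1\le\dots\le k_m$. The numbers $m_j$ need not be ordered or distinct.

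\begin{theorem}\label{indep}
In this situation \eqref{est} holds if and only if
\begin{equation}\label{interval}
k_\mu+1/p<s<k_{\mu+1}+1/p
\end{equation}
and the following conditions are satisfied.

\smallskip\noindent{\rm(1)} Condition {\rm a)} holds, and $\Lop\neq0$ for all $\xi'\ne0$ and $\lambda\ge0$.

\noindent{\rm(2)} The problem $(A_{2\mu},B_1,\dots,B_\mu)$ satisfies the Shapiro--Lopatinskii condition.

\noindent{\rm(3)} The monomials $\tau^{k_j}$, $j>\mu$, are linearly independent modulo $Q_+(x',\cdot)$ for every $x'$. For $j>\mu$ the operator $B_{jk_j0}$ is elliptic of order $m_j-k_j$ and injective on $C^\infty(\partial M)$.
\end{theorem}

\begin{proof}
We have $\Theta_j\approx h^{m_j-k_j}\theta_{k_j}$, and we may use the latter weight in the definition of $L$. The matrix $L$ is homogeneous of degree zero in $(\xi',\lambda)$. So b) says that $\Lop\ne0$ for $\xi'\ne0$, $\lambda\ge0$, and that the limit of $L$ as $h/\lambda\to0$ is invertible.

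In this limit a row with $k_j=\sigma$ vanishes, because of the logarithm. A row with $k_j<\sigma$ keeps only its slow entries, which are $B_j^{(0)}(x',\omega,D_t)V_q(0)$. A row with $k_j>\sigma$ keeps only its fast entries, which are $2^{s-r}B^{(0)}_{jk_j0}(x',\omega)D_t^{k_j}V_q(0)$. The limit is invertible exactly when these two blocks have $\mu$ and $m-\mu$ rows and are invertible. This means \eqref{interval}, (2), and (3) without the injectivity.

Assume these conditions. Since $\vartheta_j''-\vartheta_j'=(1-\kappa)(k_j-\sigma)$, condition c) holds and $J=\{j>\mu\}$. The traces $\gamma_{k_j}w$, $j>\mu$, parametrize the solutions of $Q_+w=0$. So d) is the injectivity in (3).
\end{proof}

\begin{remark}\label{gap}
a) Take $k_j=m_j$. Then (1)--(3) are the conditions of \cite{dmv}. A lifting as in \eqref{isolate}, together with Bernstein's inequality, shows that $\|g\|_{[j]}\approx\inf\{\|u\|:\gamma_{m_j}u=g\}$. For $p=2$ this is equivalent to $\|\Xi^{(m_j)}(\jp{D'})g\|_2$, which for the indices of \cite{dmv} is the norm used there. On bounded intervals of $\lambda$ the estimate is the classical elliptic one. So Theorem \ref{indep} contains Theorems 4.2 and 6.1 of \cite{dmv}. It shows in addition that in these norms $m_\mu<m_{\mu+1}$ is necessary, and that both endpoints of \eqref{interval} fail.

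b) Let $m_1\le\dots\le m_m$ with $m_\mu=m_{\mu+1}\ge1$, and let the $B_j^{(0)}(x',0,\tau)$, $j>\mu$, be linearly independent modulo $Q_+$. Subtract multiples of $B_{\mu+1}$ by smooth functions from $B_1,\dots,B_\mu$, so as to remove $\gamma_{m_{\mu+1}}$ from them. This gives an equivalent system of boundary conditions with the same $\Lop$ and with $k_\mu<k_{\mu+1}=m_{\mu+1}$. For this system \eqref{est} holds at $s=m_{\mu+1}$ if and only if (1) and (2) hold. The limit problem in (2) must be formed with the new operators.
\end{remark}

\begin{example}\label{ex}
Let $A=\Delta^2-\lambda^2\Delta$ on a Riemannian manifold, let $t$ be the distance to $\partial M$, and let $\Delta'$ be the Laplacian of $\partial M$. Here $m=2$, $\mu=1$ and $Q_+=\tau-i$. The zeros of $A_+^{(0)}$ are $ih$ and $i(h^2+\lambda^2)^{1/2}$.

a) The conditions $\Delta u=\partial_t^2u=0$ have equal orders. With $B_1u=(\Delta-\partial_t^2)u|_{t=0}$ and $B_2=\gamma_2$ we have $|\Lop|\approx h^2(h+\lambda)$. Theorem \ref{indep} gives \eqref{est} for $1<\sigma<2$.

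b) Let $B_1=\gamma_0$, $B_2u=(\lambda\Delta'\partial_tu+c(x')\partial_t^2u)|_{t=0}$ and $0<\sigma<1$. Both sides of \eqref{lop} are $\approx\lambda h^2$ for large $h,\lambda$, and $J=\{2\}$. For $w=\phi(x')e^{-t}$, problem \eqref{layer} reads $(-\Delta'+c)\phi=0$. So \eqref{est} holds if and only if $0$ is not an eigenvalue of $-\Delta'+c$. For $c=-1$ on a flat cylinder this depends on the circumference. Hence no local condition can characterize \eqref{est}.

c) Let $B_1=\gamma_0$, $B_2=\gamma_3+\lambda\Delta'\gamma_0$ and $s=2+1/p$. Both sides of \eqref{lop} are $\approx(h+\lambda)^2$, and d) holds. On $(0,1)$ we have $\vartheta_1'>\vartheta_1''$ and $\vartheta_2'=\vartheta_2''=1$. So \eqref{est} holds if and only if $p\le2$.
\end{example}

\section*{Appendix. Singularly perturbed problems}

Put $\eps=1/\lambda$ and $A_\eps=\sum\eps^{i-2\mu}A_i$. Let $\|u\|_{\eps,(a,b)}=\eps^{a-b}\|u\|_{(a,b)}$, which is the norm with weight $\jp\xi^b\jp{\eps\xi}^{a-b}$. Boundary operators that are polynomials in $\eps$ take the form \eqref{B} after multiplication by a power of $\lambda$. Multiplying \eqref{est} by $\eps^{r-s}$, we obtain from Theorems \ref{suff} and \ref{nec} that
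\[
\|u\|_{\eps,(r,s)}\approx\|A_\eps u\|_{\eps,(r-2m,s-2\mu)}+\eps^{r-s}\sum_j\|B_ju\|_{[j]}+\|u\|_{L_p(M)}
\]
holds uniformly for small $\eps>0$ if and only if the problem is $N$-elliptic for $(s,p)$.

\end{document}
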